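# When do permutation-invariant tests have power? Necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lockhart proved that, in regular parametric families, permutation-invariant tests of homogeneity are asymptotically powerless against contiguous alternatives. We treat independent observations with arbitrary distributions and give necessary and sufficient conditions for all invariant tests to be powerless, for some invariant test to be consistent, and for contiguity of the symmetrized alternative. The main tool is a permanent inequality that replaces the trace in the bounds of Han and Niles-Weed by the squared Hilbert–Schmidt norm, with no smallness assumption. We also determine the exact range of radii for which Lockhart's exponential-family theorem holds.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$, and let $P_1,\dots,P_n,Q$ be probability measures on an arbitrary measurable space. All of these, including the space, may depend on $n$. We test $Q^n$ against $P_1\otimes\dots\otimes P_n$. A test $T(X_1,\dots,X_n)\in[0,1]$ is *invariant* if it is symmetric in its arguments. Put

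$$\mathbb P=\frac1{n!}\sum_{\pi\in S_n}\bigotimes_{i=1}^nP_{\pi(i)},\qquad \mu=\frac1n\sum_{a=1}^nP_a .$$

An invariant test has the same mean under $\bigotimes P_a$ and $\mathbb P$. Symmetrizing an arbitrary test does not change its mean under $\mathbb P$ or $Q^n$. Hence the largest difference between power and level is

$$\Delta:=\sup_{T\text{ invariant}}\big|\mathsf E_{\otimes P_a}T-\mathsf E_{Q^n}T\big|=\mathrm{TV}(\mathbb P,Q^n).$$

Likewise, contiguity $\mathbb P\triangleleft Q^n$ means that invariant tests with level tending to $0$ have power tending to $0$.

Write $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2=2-2\rho(P,Q)$, and recall that $H^2/2\le\mathrm{TV}\le H$. Unless stated otherwise, $C$, $\lesssim$ and $\asymp$ involve absolute constants only.

Choose densities $p_a=dP_a/d\mu\ge0$ with $\sum_ap_a(x)=n$ for **every** $x$. Following [2], let

$$A_{ab}=\frac1n\int p_ap_b\,d\mu,\qquad B=A-\frac Jn,$$

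where $J$ is the all-ones matrix. The matrix $A$ is positive semidefinite and doubly stochastic, with eigenvalues $1=\lambda_1\ge\dots\ge\lambda_n\ge0$. Our criteria use four numbers:

$$\eta=nH^2(\mu,Q),\qquad \beta=\|B\|_F=\Big(\sum_{i\ge2}\lambda_i^2\Big)^{1/2},$$

$$\gamma=\sup_V\frac{n\mu(V)\mu(V^c)}{1+\sum_aP_a(V)P_a(V^c)},\qquad \omega=\max_a\sup_V\frac1{P_a(V^c)+nQ(V)}\in[1,\infty].$$

Here $V$ ranges over measurable sets. The number $\eta$ measures the error in the average marginal, and $\beta$ the pairwise dependence under $\mathbb P$. The number $\gamma$ is large when some count fluctuates much less than a binomial. The number $\omega$ is large when a single observation is a detectable outlier.

### 1.2 Previous results

Lockhart [1, Theorems 2, 5 and 6] takes $P_a=P_{m_a}$ and $Q=P_{\bar m}$ in an exponential or otherwise regular family, with the $m_a$ in a compact set. He proves that $\Delta\to0$ if $\|m-\bar m\|=O(1)$. He suggests heuristically that $o(n^{1/4})$ should suffice, and notes that for unrestricted normal means the largest entries must also be controlled.

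The strongest general bounds I know concern $\chi^2:=\chi^2(\mathbb P\|\mu^n)$. The likelihood ratio is

$$L=\frac{d\mathbb P}{d\mu^n}=\frac1{n!}\sum_\pi\prod_ip_{\pi(i)}(x_i).$$

Squaring and integrating gives an identity of Han and Niles-Weed [2]:

$$1+\chi^2=\frac{n^n}{n!}\operatorname{per}A.\tag{1}$$

They proved $1+\chi^2\le\prod_{i\ge2}(1-\lambda_i)^{-1}$. In 2026 they proved [3]

$$\chi^2\le\sum_{k=2}^n\min\big\{24\,h_k(\lambda_2,\dots,\lambda_n),\ (8e^2\beta)^k\big\},\tag{2}$$

where $h_k$ is the complete homogeneous symmetric polynomial. These bounds are free of $n$ when $\beta$ is below a small constant, or when $\sum\lambda_i$ is bounded and $\lambda_2$ is bounded away from $1$.

Liang and Han [4] bounded the spectrum through the geometry of the family. They also showed that, for every family $\mathcal P$,

$$\sup\,(1+\chi^2)\ge\sup\prod_{i\ge2}(1-\lambda_i^2)^{-1/2},\tag{3}$$

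with both suprema over all $n$ and $P_1,\dots,P_n\in\mathcal P$. The same product appears in McCullagh's asymptotic formula [5] for permanents with entries $O(1/n)$ and a spectral gap.

For a given alternative, these results yield only sufficient conditions for invariant tests to fail.

### 1.3 New results

**Theorem 1.** With no assumptions on $P_1,\dots,P_n,Q$, the following hold.

**(a)** For every $n$, $\ H^2(\mathbb P,Q^n)\asymp\min\{1,\eta+\beta^2\}$. In particular,
$$\Delta\to0\iff\eta+\beta\to0 .$$

**(b)** $\ \Delta\to1\iff\eta+\beta+\gamma+\omega\to\infty$.

**(c)** $\ \mathbb P\triangleleft Q^n\iff \mu^n\triangleleft Q^n$ and $\beta+\gamma=O(1)$.

The condition $\mu^n\triangleleft Q^n$ involves only product measures, for which the criterion is classical [6].

The next theorem treats composite null hypotheses. Let
$$\Delta^*=\sup_{T\text{ invariant}}\Big(\mathsf E_{\otimes P_a}T-\sup_Q\mathsf E_{Q^n}T\Big),$$
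where $Q$ ranges over all probability measures.

**Theorem 2.** For every mixture $M$ of i.i.d. laws,
$$H^2(\mathbb P,M)\asymp\min\{1,\beta^2\}+H^2(\mu^n,M).$$
Moreover, $\Delta^*\to0$ if and only if $\beta\to0$, and $\Delta^*\to1$ if and only if $\beta+\gamma\to\infty$.

The impossibility statements rest on the following bound.

**Theorem 3.** There is an absolute constant $C$ such that
$$1+\chi^2\le\min\Big\{\prod_{i\ge2}(1-\lambda_i^2)^{-C},\ (2+\gamma)^{C\beta^2}\Big\}.$$

The first bound matches (3). Thus, for every family $\mathcal P$,
$$\sup\log(1+\chi^2)\asymp\sup\sum_{i\ge2}\log\frac1{1-\lambda_i^2}.$$

The second bound needs no spectral gap. With Theorem 2 it gives a dichotomy: either $\chi^2$ is bounded, or $\mathrm{TV}(\mathbb P,\mu^n)\to1$ along a subsequence.

The upper bounds on $H^2$ in Theorems 1(a) and 2, and Theorem 3 for small $\beta$, also follow from (2). The new statements are the matching lower bounds, the consistency and contiguity criteria, and Theorem 3 for all $\beta$.

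**Examples.** The law of total variance gives $\gamma\le1/(1-\lambda_2)$, and $\omega=1$ whenever $Q=\mu$. None of the four terms in Theorem 1(b) can be dropped.

- Only $\eta$ diverges if all $P_a=N(1,1)$ and $Q=N(0,1)$.
- If $P_a=(1-t)\delta_0+t\delta_a$ and $Q=\mu$, then $\lambda_2=\dots=\lambda_n=t$. For $t=1/2$, only $\beta$ diverges. For $t=n^{-1/2}$, Theorem 3 gives $\chi^2=O(1)$, while the right side of (2) diverges.
- Only $\gamma$ diverges if half the $P_a$ are $\delta_0$, half are $\delta_1$, and $Q=\mu$.
- Only $\omega$ diverges if $P_1=\delta_1$ and $P_2=\dots=P_n=Q=\delta_0$. Here $\lambda_2=\beta=1$ and $\gamma<1$, so bounded $\chi^2$ does not require a spectral gap.

We now return to Lockhart's setting. Let $P_\theta(dx)=e^{\theta\cdot x-\psi(\theta)}\nu(dx)$ be a fixed minimal exponential family on $\mathbb R^d$. Let $\Theta_0$ be a compact convex set, with more than one point, in the interior of the natural parameter space.

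Let $\Delta_n(r)$ be the supremum of $\Delta$, for $P_a=P_{m_a}$ and $Q=P_{\bar m}$, over $m\in\Theta_0^n$ with $\sum_a|m_a-\bar m|^2\le r^2$. Put

$$\Psi(y)=\frac{y^2}{1+|y|},\qquad \kappa(t)=\sup_{\theta,\theta'\in\Theta_0}\mathsf E_\theta\Psi\Big(t\Big(\frac{dP_{\theta'}}{dP_\theta}-1\Big)\Big).$$

**Corollary 4.** For $0\le r_n\le\sqrt n$,
$$\Delta_n(r_n)\to0\iff n\,\kappa(r_n^2/n)\to0 .$$
This always holds for $r_n=n^c$ with some $c>0$. It is equivalent to $r_n=o(n^{1/4})$ if and only if $\sup_{\theta,\theta'\in\Theta_0}\chi^2(P_{\theta'}\|P_\theta)<\infty$.

Lockhart's Theorems 2 and 6 are the case of bounded $r_n$. His $n^{1/4}$ heuristic can fail even on a compact parameter set. For exponential distributions with means in $[1,\tau]$, $\tau>1$, the exact condition is

$$r_n=o(n^{1/4})\ \ (\tau<2),\qquad r_n=o\big((n/\log n)^{1/4}\big)\ \ (\tau=2),\qquad r_n=o(n^{1/(2\tau)})\ \ (\tau>2).$$

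For normal means no compactness is needed.

**Corollary 5.** If $P_a=N(m_a,1)$ and $Q=N(\theta,1)$, with arbitrary $m\in\mathbb R^n$ and $\theta\in\mathbb R$, then $H^2(\mathbb P,Q^n)\asymp\min\{1,\eta\}$.

## 2. A permanent inequality

For a real positive semidefinite matrix $\Sigma$, write $z\sim\mathcal{CN}(0,\Sigma)$ if $z=2^{-1/2}\Sigma^{1/2}(\xi'+i\xi'')$ with $\xi',\xi''$ independent standard Gaussian vectors. As in [2], we start from Wick's formula
$$\operatorname{per}\Sigma=\mathsf E\prod_a|z_a|^2 .$$

Applying the AM–GM inequality here costs a factor exponential in the trace. We avoid that loss by using the harmonicity of $\log|z|^2$ away from $0$.

The first lemma is a standard form of second-order Gaussian concentration.

**Lemma 6.** Let $\xi$ be a standard Gaussian vector, and let $G$ be smooth with $\|\nabla^2G\|_{\rm op}\le1/4$. Then
$$\mathsf Ee^{G(\xi)}\le2\exp\big(\mathsf EG+3|\mathsf E\nabla G|^2+3\,\mathsf E\|\nabla^2G\|_F^2\big).$$

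*Proof.* Put $F=|\nabla G(\xi)|$. The Maurey–Pisier inequality [7] states that $\mathsf Ee^{G-\mathsf EG}\le\mathsf Ee^{\pi^2F^2/8}$. The right side is at most $e^{3(\mathsf EF)^2}\,\mathsf Ee^{3(F-\mathsf EF)^2}$.

Since $F$ is $\frac14$-Lipschitz in $\xi$, Gaussian concentration gives $\mathsf Ee^{t(F-\mathsf EF)}\le e^{t^2/32}$ for real $t$. Averaging over $t\sim N(0,6)$ gives $\mathsf Ee^{3(F-\mathsf EF)^2}\le(5/8)^{-1/2}<2$.

Finally, the Gaussian Poincaré inequality, applied to each coordinate of $\nabla G$, gives $\mathsf EF^2\le|\mathsf E\nabla G|^2+\mathsf E\|\nabla^2G\|_F^2$. ∎

**Lemma 7.** There is an absolute $\varepsilon_0\in(0,1)$ with the following property. If $v\sim\mathcal{CN}(0,\Sigma)$ with $\|\Sigma\|_{\rm op}\le\varepsilon_0$, and $w\in\mathbb C^n$ satisfies $\Sigma w=0$, then
$$\mathsf E\prod_a|w_a+v_a|^2\le2\exp\big(|w|^2-n+C\|\Sigma\|_F^2\big).$$

*Proof.* Identify $\mathbb C$ with $\mathbb R^2$. The constants $C$ below do not depend on $\varepsilon_0$.

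*Smoothing the logarithm.* Let $j$ be the convolution of $s\mapsto\max(s,1/8)$ with a fixed smooth symmetric probability density supported in $[-1/16,1/16]$. Then $j$ is smooth and nondecreasing, $j(s)\ge\max(s,1/8)$, and $j(s)=s$ for $s\ge3/16$.

Put $\Lambda(z)=\log j(|z|^2)$. Then $\Lambda(z)\ge\log|z|^2$, with equality for $|z|\ge1/2$. The derivatives of $\Lambda$ of orders one to four are bounded.

Let $d(z)=|z|^2-1-\Lambda(z)$. We claim that

$$d(z)\ge0,\qquad|\nabla\Lambda(z)-2z|^2\le Cd(z),\qquad|\operatorname{tr}\nabla^2\Lambda(z)|\le Cd(z).\tag{4}$$

If $r=|z|\ge1/2$, then $d(z)=r^2-1-2\log r\ge(r-1)^2$. Also $|\nabla\Lambda(z)-2z|=2|r^{-1}-r|\le6|r-1|$, and $\Lambda$ is harmonic at $z$. If $r<1/2$, then $d(z)\ge\log4-1>0$ and the other two quantities are bounded. This proves (4).

*Reduction to Lemma 6.* Define
$$g_a(u)=\Lambda(w_a+u)-2\operatorname{Re}(\bar w_au)-|w_a|^2+1,\qquad G=\sum_ag_a(v_a).$$
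Since $\Sigma w=0$, we have $\sum_a\bar w_av_a=0$ almost surely. Therefore

$$\prod_a|w_a+v_a|^2\le\exp\big(|w|^2-n+G\big).\tag{5}$$

Put $d_a=d(w_a)=-g_a(0)$ and $\sigma_a=\Sigma_{aa}\le\varepsilon_0$. The variable $v_a$ has law $N(0,\frac12\sigma_aI_2)$, so its odd moments vanish. Expand $g_a$ with a fourth-order remainder and $\nabla g_a$ with a second-order remainder. By (4),

$$\mathsf Eg_a(v_a)\le-d_a+\tfrac14\sigma_a\operatorname{tr}\nabla^2\Lambda(w_a)+C\sigma_a^2\le-(1-C\varepsilon_0)d_a+C\sigma_a^2,$$

$$|\mathsf E\nabla g_a(v_a)|^2\le\big(|\nabla g_a(0)|+C\sigma_a\big)^2\le C(d_a+\sigma_a^2).$$

Write $v=S\xi$, where $\xi$ is standard Gaussian in $\mathbb R^{2n}$ and $S=2^{-1/2}\Sigma^{1/2}\otimes I_2$. Regard $G$ as a function of $\xi$. Its gradient is $S(\nabla g_a(v_a))_a$, so
$$|\mathsf E\nabla G|^2\le C\varepsilon_0\sum_a(d_a+\sigma_a^2).$$

Its Hessian is $SWS$, where $W$ is symmetric and block diagonal with $\|W\|_{\rm op}\le C$. Thus $\|\nabla^2G\|_{\rm op}\le C\varepsilon_0$, and
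$$\|\nabla^2G\|_F^2=\operatorname{tr}(WS^2WS^2)\le\|WS^2\|_F^2\le C\|\Sigma\|_F^2.$$

For small $\varepsilon_0$, Lemma 6 applies. Using $\sum_a\sigma_a^2\le\|\Sigma\|_F^2$, it gives
$$\mathsf Ee^G\le2\exp\Big(-(1-C\varepsilon_0)\sum_ad_a+C\|\Sigma\|_F^2\Big).$$
Choose $\varepsilon_0$ so that also $C\varepsilon_0\le1$, and use (5). ∎

**Proposition 8.** Let $K$ be any real positive semidefinite $n\times n$ matrix with eigenvalues $1\ge\ell_1\ge\dots\ge\ell_n$. Then
$$\frac{n^n}{n!}\operatorname{per}K\le4\prod_{i\ge2}(1-\ell_i^2)^{-C}.$$

*Proof.* Assume $\ell_2<1$, since otherwise the bound is infinite. Let $I=\{1\}\cup\{i:\ell_i>\varepsilon_0/3\}$. Split the spectral decomposition as $K=K_1+K_2$, where $K_1$ carries the indices in $I$.

Take independent $w\sim\mathcal{CN}(0,K_1)$ and $v\sim\mathcal{CN}(0,K_2)$. Then $K_2w=0$ and $\operatorname{per}K=\mathsf E\prod_a|w_a+v_a|^2$.

Condition on $w$ and put $s=\min\{3,n/|w|^2\}$. Apply Lemma 7 to $\sqrt s\,w$ and $\sqrt s\,v$. Since $s|w|^2\le n$,
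$$\mathsf E_v\prod_a|w_a+v_a|^2\le2s^{-n}e^{C\|K_2\|_F^2}\le2e^{C\|K_2\|_F^2}\Big(3^{-n}+\frac{|w|^{2n}}{n^n}\Big).$$

Now $|w|^2$ is distributed as $\sum_{i\in I}\ell_iY_i$, with independent standard exponential $Y_i$. By the multinomial theorem and $\ell_1\le1$,
$$\frac{\mathsf E|w|^{2n}}{n!}=\sum_{\sum_{i\in I}k_i=n}\ \prod_{i\in I}\ell_i^{k_i}\le\prod_{i\in I\setminus\{1\}}\frac1{1-\ell_i}.$$

Since $n^n/n!\le e^n\le3^n$, we obtain
$$\frac{n^n}{n!}\operatorname{per}K\le4\exp\Big(C\sum_{i\notin I}\ell_i^2\Big)\prod_{i\in I\setminus\{1\}}\frac1{1-\ell_i}.$$

It remains to note that $\ell^2\le-\log(1-\ell^2)$, and that for $\ell>\varepsilon_0/3$,
$$-\log(1-\ell)=-\log(1-\ell^2)+\log(1+\ell)\le-\log(1-\ell^2)+3\ell^2/\varepsilon_0.\qquad∎$$

## 3. Proof of Theorem 3

### 3.1 The case $\beta\le1/2$

For $t\ge0$ put $\Phi(t)=\frac{n^n}{n!}\operatorname{per}(J/n+tB)$. Apply Wick's formula to $z_a=\zeta/\sqrt n+\sqrt t\,v_a$, with independent $\zeta\sim\mathcal{CN}(0,1)$ and $v\sim\mathcal{CN}(0,B)$. Distinct powers of $\zeta$ are orthogonal, so, as in [2],
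$$\Phi(t)=\sum_{k=0}^n\frac{n^k(n-k)!}{n!}\,\mathsf E|e_k(v)|^2\,t^k,$$
where $e_k$ is the elementary symmetric polynomial.

The coefficients are nonnegative and the constant term is $1$. The linear term vanishes because $B\mathbf 1=0$ forces $\sum_av_a=0$.

If $\beta=0$, then $\chi^2=0$. Otherwise take $t=1/(2\beta)\ge1$. The nonleading eigenvalues of $J/n+tB$ have squares summing to $1/4$, so Proposition 8 gives $\Phi(t)\le C$. Hence

$$\chi^2=\Phi(1)-1\le t^{-2}\Phi(t)\le C\beta^2\qquad(\beta\le1/2).\tag{6}$$

This implies both bounds of the theorem in this case.

### 3.2 The case $\beta>1/2$

The first bound follows from (1) and Proposition 8, because the factor $4$ can now be absorbed into the exponent.

For the second bound we show that the weighted graph $A$ is an expander apart from a small set of vertices. We then rescale the rows and columns of that set. Put
$$\Gamma=1+\gamma,\qquad h=\frac1{16\Gamma},\qquad\partial S=\sum_{a\in S,\ b\notin S}A_{ab}\quad(S\subseteq[n]).$$

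**Step 1: large sets expand.** We claim that

$$4\Gamma\le|S|\le n/2\quad\Longrightarrow\quad\partial S\ge2h|S|.\tag{7}$$

Let $u=\frac1n\sum_{a\in S}p_a\in[0,1]$ and $V=\{u>1/2\}$. Then $\partial S=n\int u(1-u)\,d\mu$, so
$$\delta:=\sum_{a\in S}P_a(V^c)+\sum_{a\notin S}P_a(V)=n\int\min(u,1-u)\,d\mu\le2\,\partial S.$$

Both $\sum_aP_a(V)P_a(V^c)$ and $\big|n\mu(V)-|S|\big|$ are at most $\delta$. The function $x(1-x/n)$ is $1$-Lipschitz on $[0,n]$. Therefore
$$\frac{|S|}2\le|S|\Big(1-\frac{|S|}n\Big)\le n\mu(V)\mu(V^c)+\delta\le\gamma(1+\delta)+\delta\le\gamma+2\Gamma\,\partial S.$$
Since $\gamma\le|S|/4$, (7) follows.

**Step 2: a small exceptional set.** There is $R\subseteq[n]$ with $|R|\le16\Gamma$ such that

$$\partial S+h|S\cap R|\ge h|S|\qquad\text{whenever }|S|\le n/2.\tag{8}$$

If $n\le16\Gamma$, take $R=[n]$. Otherwise let $R$ maximize $h|R|-\partial R$ among sets of size at most $n/2$. The empty set shows that the maximum is nonnegative, so (7) forces $|R|<4\Gamma$.

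For $|S|\ge4\Gamma$, (8) follows from (7). For $|S|<4\Gamma$ we have $|S\cup R|<8\Gamma<n/2$. Maximality of $R$ and subadditivity of $\partial$ then give
$$h|S\setminus R|\le\partial(S\cup R)-\partial R\le\partial S,$$
which is (8).

**Step 3: rescaling creates a spectral gap.** Let $D$ be the positive diagonal matrix with $D_{aa}^{-2}=1+h\mathbf 1_{a\in R}$, and put $\tilde A=DAD$. Then

$$\operatorname{per}A=(1+h)^{|R|}\operatorname{per}\tilde A\le e\operatorname{per}\tilde A.\tag{9}$$

The matrix $\tilde A$ has the same spectrum as $A^{1/2}D^2A^{1/2}\preceq A$. Its eigenvalues therefore satisfy $0\le\tilde\lambda_i\le\lambda_i$.

We follow the usual proof of Cheeger's inequality [8]. Put
$$\mathcal E(y)=y^{\mathsf T}(D^{-2}-A)y=\sum_{a<b}A_{ab}(y_a-y_b)^2+h\sum_{a\in R}y_a^2.$$

Suppose $y\ge0$ has at most $n/2$ nonzero coordinates. Apply (8) to $\{a:y_a^2>t\}$, integrate over $t>0$, and use Cauchy–Schwarz:
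$$h|y|^2\le\sum_{a<b}A_{ab}|y_a^2-y_b^2|+h\sum_{a\in R}y_a^2\le\mathcal E(y)^{1/2}\big(3|y|^2\big)^{1/2}.$$
Thus $\mathcal E(y)\ge h^2|y|^2/3$. The same inequality holds for every $y$ with median zero, since $\mathcal E(y)\ge\mathcal E(y_+)+\mathcal E(y_-)$.

The median, taken as the midpoint of the two middle values when $n$ is even, is an odd continuous function. So the span of the top two eigenvectors of $\tilde A$ contains a unit vector $x$ for which $y=Dx$ has median zero. Since $|y|^2\ge1/2$,
$$1-\tilde\lambda_2\ge x^{\mathsf T}(I-\tilde A)x=\mathcal E(y)\ge h^2/6.$$

**Step 4: conclusion.** By convexity, $-\log(1-s)\le2s\log(6/h^2)$ for $0\le s\le1-h^2/6$. Apply Proposition 8 to $\tilde A$, and use (1) and (9):
$$1+\chi^2\le4e\exp\big(C\beta^2\log(6/h^2)\big)\le(2+\gamma)^{C'\beta^2}.$$
The last inequality uses $\beta>1/2$. ∎

## 4. Tests

### 4.1 A quadratic statistic detects $\beta$

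**Lemma 9.** We have $H^2(\mathbb P,\mu^n)\ge\beta^2/(16+2\beta^2)$. If $\beta>0$, then also $\mathrm{TV}(\mathbb P,\mu^n)\ge1-32/\beta^2$.

*Proof.* Let $\phi(x)=\frac1n(p_a(x)-1)_{a\le n}\in\mathbb R^n$, and let $b_a$ be the $a$-th row of $B$. Directly from the definitions,
$$|\phi|\le1,\qquad\mathsf E_\mu\phi=0,\qquad\mathsf E_\mu\phi\phi^{\mathsf T}=B/n,\qquad\mathsf E_{P_a}\phi=b_a,\qquad\sum_ab_a=0.$$

Consider the symmetric statistic $U=\sum_{i\ne j}\langle\phi(X_i),\phi(X_j)\rangle$. Under $\mu^n$ it has mean $0$ and variance $2n(n-1)\beta^2/n^2\le2\beta^2$.

Its law under $\mathbb P$ is its law under $\bigotimes P_a$. With $Y_a=\phi(X_a)-b_a$,
$$U=-\beta^2-2\sum_a\langle Y_a,b_a\rangle+\sum_{a\ne c}\langle Y_a,Y_c\rangle .$$
The two random sums are centered and uncorrelated. The matrices $\Sigma_a=\operatorname{Cov}(Y_a)$ satisfy $\sum_a\Sigma_a\preceq B$. Hence $\mathsf E_{\mathbb P}U=-\beta^2$ and
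$$\operatorname{Var}_{\mathbb P}U\le4\sum_a|b_a|^2+2\sum_{a\ne c}\operatorname{tr}(\Sigma_a\Sigma_c)\le6\beta^2 .$$

By Cauchy–Schwarz,
$$\beta^4=(\mathsf E_{\mathbb P}U-\mathsf E_{\mu^n}U)^2\le2H^2(\mathbb P,\mu^n)\big(\mathsf E_{\mathbb P}U^2+\mathsf E_{\mu^n}U^2\big)\le2H^2(\mathbb P,\mu^n)(8\beta^2+\beta^4).$$
This proves the first claim. Chebyshev's inequality for the event $\{U\le-\beta^2/2\}$ proves the second. ∎

Together with (6) and $H^2\le\min\{2,\chi^2\}$, this gives

$$H^2(\mathbb P,\mu^n)\asymp\min\{1,\beta^2\}.\tag{10}$$

### 4.2 A count detects $\gamma$

**Lemma 10.** If $\beta+\gamma\to\infty$, then $\mathrm{TV}(\mathbb P,\mu^n)\to1$.

*Proof.* By passing to subsequences and using Lemma 9, we may assume $\gamma\to\infty$. Choose $V$ with
$$s^2:=n\mu(V)\mu(V^c)\ge\frac\gamma2\Big(1+\sum_aP_a(V)P_a(V^c)\Big).$$
Put $Z=s^{-1}\sum_i\big(\mathbf 1_V(X_i)-\mu(V)\big)$.

Under $\mathbb P$, $Z$ has mean $0$ and variance at most $2/\gamma$. Under $\mu^n$ it converges in law to $N(0,1)$, because $s\to\infty$. So the event $\{|Z|\le\gamma^{-1/4}\}$ has probability tending to $1$ under $\mathbb P$ and to $0$ under $\mu^n$. ∎

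### 4.3 Proof of Theorem 2

For every probability measure $Q$, the AM–GM inequality gives

$$\mathsf E_{Q^n}L=\prod_a\mathsf E_Qp_a\le\Big(\frac1n\sum_a\mathsf E_Qp_a\Big)^n=1.\tag{11}$$

This observation comes from the literature on e-values for $k$-sample tests; see [9, Theorem 1], which extends work of Turner, Ly and Grünwald.

*The Hellinger estimate.* Let $W=(1+L)/2$. By (11), $\mathsf E_MW\le1$. By Cauchy–Schwarz,
$$\rho(\mathbb P,M)^2\le\mathsf E_MW\cdot\mathsf E_{\mathbb P}W^{-1}\le\mathsf E_{\mu^n}\frac{2L}{1+L}=1-\frac12\mathsf E_{\mu^n}\frac{(L-1)^2}{L+1}\le1-\frac12H^2(\mathbb P,\mu^n).$$

Since $\rho^2\ge1-H^2$, we get $H(\mathbb P,\mu^n)\le\sqrt2\,H(\mathbb P,M)$. The triangle inequality then gives $H(\mu^n,M)\le(1+\sqrt2)H(\mathbb P,M)$. Hence
$$H(\mathbb P,M)\asymp H(\mathbb P,\mu^n)+H(\mu^n,M),$$
and (10) finishes this part.

*The criterion for $\Delta^*\to0$.* Put $t=\mathrm{TV}(\mathbb P,\mu^n)=\mathsf E_{\mu^n}(1-L)_+$. Clearly $\Delta^*\le t$.

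By (11), the invariant test $T=\min(L/2,1)$ has level at most $1/2$ under every $Q^n$. The identity $L\min(L,2)=2L-1+\min\{(L-1)^2,1\}$ shows that its power is at least $(1+t^2)/2$. Thus $t^2/2\le\Delta^*\le t$. By (10), $\Delta^*\to0$ exactly when $\beta\to0$.

*The criterion for $\Delta^*\to1$.* Suppose $\beta+\gamma\to\infty$. By Lemma 10, $\delta:=1-t=\mathsf E_{\mu^n}\min(L,1)\to0$. The event $\{L>\delta^{-1/2}\}$ has probability at most $\delta^{1/2}$ under every $Q^n$, by (11). Its complement has $\mathbb P$-probability at most $\delta^{-1/2}\mathsf E_{\mu^n}\min(L,1)=\delta^{1/2}$. So $\Delta^*\to1$.

Conversely, suppose $\beta+\gamma$ is bounded along a subsequence. By Theorem 3, $\chi^2$ is bounded there. The inequality $\mathsf E_{\mathbb P}T\le(1+\chi^2)^{1/2}(\mathsf E_{\mu^n}T)^{1/2}$ then excludes $\Delta^*\to1$. ∎

## 5. Proof of Theorem 1

**Part (a).** Take $M=Q^n$ in Theorem 2, and note that
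$$H^2(\mu^n,Q^n)=2-2\Big(1-\frac\eta{2n}\Big)^n\asymp\min\{1,\eta\}.$$

**A truncation.** Let $q$ be the density of the part of $Q$ that is absolutely continuous with respect to $\mu$. Choose a set $\mathcal X_0$ of full $\mu$-measure on which the singular part of $Q$ vanishes. With $u=\sqrt q$,
$$\int(1-u)^2\,d\mu\le2\int(1-u)\,d\mu=\frac\eta n.$$

For $0<\varepsilon\le1/4$, put $N_\varepsilon=\{x\in\mathcal X_0:q(x)<\varepsilon\}$ and $G_\varepsilon=(\mathcal X_0\setminus N_\varepsilon)^n$. Since $(1-u)^2\ge1/4$ on $N_\varepsilon$,

$$n\mu(N_\varepsilon)\le4\eta,\qquad nQ(N_\varepsilon)\le4\varepsilon\eta.\tag{12}$$

Where $u^2\ge\varepsilon$,
$$\frac1{u^2}=1+2(1-u)+(1-u)^2\,\frac{1+2u}{u^2}\le1+2(1-u)+\frac3\varepsilon(1-u)^2.$$
The last expression is nonnegative for all $u$. Integrating it gives $\int_{\mathcal X_0\setminus N_\varepsilon}q^{-1}\,d\mu\le1+4\eta/(\varepsilon n)$. By Cauchy–Schwarz, every event $F$ satisfies

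$$\mu^n(F\cap G_\varepsilon)\le e^{2\eta/\varepsilon}\,Q^n(F)^{1/2}.\tag{13}$$

**Part (b), sufficiency.** By passing to subsequences, we may assume that one of $\beta+\gamma$, $\omega$, $\eta$ tends to infinity.

- If $\beta+\gamma\to\infty$, then $\Delta\ge\Delta^*\to1$ by Theorem 2.
- If $\omega\to\infty$, choose $a$ and $V$ with $P_a(V^c)+nQ(V)\to0$. The test that rejects when some observation lies in $V$ has level tending to $0$ and power tending to $1$.
- If $\eta\to\infty$, let $F=\{x\in\mathcal X_0^n:\prod_iq(x_i)\le1\}$. Then $Q^n(F)\le(\int u\,d\mu)^n\le e^{-\eta/2}$. By the Markov and AM–GM inequalities, $\mathbb P(F^c)\le\prod_a\mathsf E_{P_a}u\le(\int u\,d\mu)^n\le e^{-\eta/2}$.

**Part (b), necessity.** Suppose that $\eta,\beta,\gamma,\omega\le K$ along a subsequence, where $K\ge1$. Take $\varepsilon=1/(8K^2)$. By the definition of $\omega$ and (12), for every $a$,
$$P_a(N_\varepsilon^c)\ge\frac1K-nQ(N_\varepsilon)\ge\frac1{2K}.$$

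Using $\log(1-x)\ge-x/(1-x)$ and (12) again,
$$\mathbb P(G_\varepsilon)=\prod_a\big(1-P_a(N_\varepsilon)\big)\ge e^{-2Kn\mu(N_\varepsilon)}\ge e^{-8K^2}.$$

By Theorem 3, $\chi^2$ is bounded along the subsequence. If $Q^n(F_n)\to0$, then (13) gives
$$\mathbb P(F_n\cap G_\varepsilon)\le(1+\chi^2)^{1/2}\,\mu^n(F_n\cap G_\varepsilon)^{1/2}\to0 .$$
Hence $\limsup\mathbb P(F_n)\le1-e^{-8K^2}$ along the subsequence, and $\Delta\not\to1$.

**Part (c).** If $\beta+\gamma$ is bounded, Theorem 3 gives $\mathbb P\triangleleft\mu^n$. Contiguity is transitive, so the stated conditions suffice.

Conversely, assume $\mathbb P\triangleleft Q^n$. Then $\Delta$ does not tend to $1$ along any subsequence. By (b), $\eta+\beta+\gamma$ is bounded.

Let $Q^n(F_n)\to0$. Choose $\varepsilon=\varepsilon_n\to0$ so slowly that the right side of (13), with $F=F_n$, tends to $0$. By (12), the event that some observation lies in $N_\varepsilon$ has $Q^n$-probability tending to $0$. By contiguity,
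$$1-e^{-n\mu(N_\varepsilon)}\le1-\prod_a\big(1-P_a(N_\varepsilon)\big)\to0 .$$
Thus $\mu^n(G_\varepsilon^c)\le n\mu(N_\varepsilon)\to0$, and (13) gives $\mu^n(F_n)\to0$. ∎

## 6. The parametric corollaries

### 6.1 Proof of Corollary 4

In this subsection constants may depend on the family and on $\Theta_0$. Write $\ell_{\theta,\theta'}=dP_{\theta'}/dP_\theta$.

**Preliminaries.** The function $\Psi$ is even and convex. It satisfies $\Psi(cy)\le c^2\Psi(y)$ for $c\ge1$, and therefore $\Psi(y+y')\le2\Psi(y)+2\Psi(y')$. For $P\ll P'$ we have $H^2(P,P')\asymp\mathsf E_{P'}\Psi(dP/dP'-1)$.

It follows that $\kappa$ is nondecreasing and $\kappa(ct)\le c^2\kappa(t)$ for $c\ge1$. By compactness, $\sup\mathsf E_\theta\ell_{\theta,\theta'}^{1+c_0}<\infty$ for some $c_0\in(0,1]$. Since $\Psi(y)\le|y|^{1+c_0}$ and $\kappa(1)>0$,

$$t^2\lesssim\kappa(t)\lesssim t^{1+c_0}\qquad(0\le t\le1).\tag{14}$$

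Put $R_{\theta,\theta'}(x)=\ell_{\theta,\theta'}(x)-1-(\theta'-\theta)\cdot(x-\nabla\psi(\theta))$. The laws $P_\theta$, $\theta\in\Theta_0$, have a uniformly bounded exponential moment. So Taylor's theorem gives $\delta_0>0$ such that

$$\|R_{\theta,\theta'}\|_{L^2(P_\theta)}\lesssim|\theta'-\theta|^2\qquad\text{if }|\theta'-\theta|\le\delta_0.\tag{15}$$

**Sufficiency.** Assume $n\kappa(r_n^2/n)\to0$ and take any admissible sequence $m$. Put $\theta=\bar m$ and $s^2=\frac1n\sum_a|m_a-\theta|^2\le r_n^2/n$. We may assume $s>0$. The linear terms cancel, so
$$\frac{d\mu}{dP_\theta}-1=\sum_{a:\,m_a\ne\theta}\frac{|m_a-\theta|^2}{ns^2}\cdot\frac{s^2R_{\theta,m_a}}{|m_a-\theta|^2}.$$

The weights $|m_a-\theta|^2/(ns^2)$ sum to $1$. By convexity of $\Psi$,
$$H^2(\mu,P_\theta)\lesssim\max_{a:\,m_a\ne\theta}\mathsf E_\theta\Psi\Big(\frac{s^2R_{\theta,m_a}}{|m_a-\theta|^2}\Big)\lesssim s^4+\kappa(s^2).$$
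The last step uses (15) if $|m_a-\theta|\le\delta_0$. Otherwise it splits $R_{\theta,m_a}$ into $\ell_{\theta,m_a}-1$ and the linear term. By (14), $\eta\lesssim n\kappa(r_n^2/n)\to0$, and also $s\to0$.

To show $\beta\to0$, pass to a subsequence along which $\bar m\to\theta_*$. Write $f_\theta=dP_\theta/d\nu$. Then
$$1+\operatorname{tr}B=\int\frac{\sum_af_{m_a}^2}{\sum_af_{m_a}}\,d\nu .$$

The empirical law of the $m_a$ converges weakly to $\delta_{\theta_*}$, so the integrand converges pointwise to $f_{\theta_*}$. It is dominated by $\sup_{\Theta_0}f_\theta$. This function is integrable, because $\Theta_0$ lies in the convex hull of finitely many points of the natural parameter space. Hence $\beta\le\operatorname{tr}B\to0$, and Theorem 1(a) gives $\Delta\to0$.

**Necessity.** Assume $\Delta_n(r_n)\to0$. By Theorem 1(a), the supremum $\eta_n^*$ of $\eta$ over admissible $m$ tends to $0$.

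First, some pair $\theta_0,\theta_1\in\Theta_0$ has $R_{\theta_0,\theta_1}\ne0$ with positive probability. Suppose not, and take a segment in $\Theta_0$ with direction $e$. Letting $\theta'\to\theta$ along it shows that $(e\cdot(X-\nabla\psi(\theta)))^2$ is almost surely constant, for every $\theta$ on the segment. So $e\cdot X$ is uniform on two points under each such $P_\theta$. These measures are equivalent, so the two points do not depend on $\theta$. Then $e\cdot\nabla\psi$ is constant on the segment, contradicting strict convexity of $\psi$.

Fix a large constant $K\ge(\operatorname{diam}\Theta_0)^2$. Along the indices with $r_n^2<K$, (14) already gives $n\kappa(r_n^2/n)\to0$. For the other indices put $k=\lfloor r_n^2/K\rfloor$ and $t=k/n$. Then $t\le1/K$ and $t\asymp r_n^2/n$.

For any $\theta,\theta'\in\Theta_0$, the vector with $k$ entries $\theta'$ and $n-k$ entries $\theta$ is admissible. It has $\mu=(1-t)P_\theta+tP_{\theta'}$ and $\bar m=\theta+t(\theta'-\theta)$. By (15), $H(P_{\bar m},P_\theta)\lesssim t$. Using the triangle inequality and taking the supremum over $\theta,\theta'$,
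$$n\kappa(t)\lesssim\eta_n^*+nt^2.$$

For the particular pair $\theta_0,\theta_1$, and $K$ large enough, (15) gives
$$2\,\mathrm{TV}(\mu,P_{\bar m})=\mathsf E_{\theta_0}\big|tR_{\theta_0,\theta_1}-R_{\theta_0,\bar m}\big|\gtrsim t.$$
Hence $nt^2\lesssim\eta_n^*$. It follows that $n\kappa(r_n^2/n)\lesssim\eta_n^*\to0$.

**The remaining statements.** By (14), $r_n=n^c$ satisfies the condition for small $c>0$.

By monotone convergence, $\kappa(t)/t^2$ increases to $\sup\chi^2(P_{\theta'}\|P_\theta)$ as $t\downarrow0$. If this limit is finite, the condition is $r_n^4/n\to0$. If it is infinite, the condition fails for $r_n=\varepsilon_nn^{1/4}$ when $\varepsilon_n\to0$ slowly enough.

For exponential distributions with means in $[1,\tau]$, rescale so that $X$ is standard exponential under $P_\theta$. Put $Y=e^{(1-1/\tau)X}$. Every likelihood ratio is at most $\tau Y$, and the extreme pair has likelihood ratio $Y/\tau$. Thus $\kappa(t)\asymp\mathsf E\Psi(tY)$ for $t\le1$.

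The variable $Y$ is Pareto with index $\tau/(\tau-1)$. As $t\to0$, $\mathsf E\Psi(tY)$ therefore has order $t^2$, $t^2\log(1/t)$ or $t^{\tau/(\tau-1)}$, according as $\tau<2$, $\tau=2$ or $\tau>2$. This gives the three thresholds stated after the corollary. ∎

### 6.2 Proof of Corollary 5

Take $\theta=0$. By Theorem 1(a), it suffices to prove $\beta\lesssim\sqrt\eta$ when $\eta$ is below a small absolute constant. Put $\delta=H(\mu,Q)\le\sqrt\eta$ and $I=\{a:|m_a|\le1\}$.

The bounded functions $e^{-x^2/2}$ and $\sin x$ have $P_a$-means $2^{-1/2}e^{-m_a^2/4}$ and $e^{-1/2}\sin m_a$. Since $\mathrm{TV}(\mu,Q)\le\delta$, comparing their means under $\mu$ and $Q$ gives, in turn,

$$\frac1n\sum_a\min(m_a^2,1)\lesssim\delta,\qquad\Big|\frac1n\sum_{a\in I}m_a\Big|\lesssim\delta.\tag{16}$$

In particular $|I|\ge n/2$. Let $\ell_a=dP_a/dQ$ and $\bar\ell=\frac1n\sum_a\ell_a$. Then $\bar\ell(x)\ge\frac12e^{-|x|-1/2}$. By Cauchy–Schwarz, the norm defined by $\|g\|_*^2=\mathsf E_Q(g^2/\bar\ell)$ satisfies $\|g\|_*\lesssim\|g\|_{L^4(Q)}$.

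Write $\bar\ell=1+f+r$, where $r=\frac1n\sum_{a\notin I}\ell_a$. For $a\in I$ we have $\|\ell_a-1-m_ax\|_{L^4(Q)}\lesssim m_a^2$. So (16) gives $\|f\|_{L^4(Q)}\lesssim\delta$. Pointwise,
$$r^2/\bar\ell\lesssim(\sqrt{\bar\ell}-1)^2+f^2 .$$
For $\bar\ell\ge1/2$ this follows from $r=\bar\ell-1-f$, and for $\bar\ell<1/2$ from $0\le r\le\bar\ell$. Consequently $\|r\|_*\lesssim\delta$ and $\|\bar\ell-1\|_*\lesssim\delta$.

Finally, $nB_{aa}=\|\ell_a-\bar\ell\|_*^2\le\|\ell_a\|_*^2$ and $\sum_{a\notin I}\ell_a^2\le n^2r^2$. Therefore
$$\beta\le\operatorname{tr}B\lesssim\frac1n\sum_{a\in I}(m_a^2+\delta^2)+n\|r\|_*^2\lesssim\delta+n\delta^2\lesssim\sqrt\eta.\qquad∎$$

## References

1. R. A. Lockhart, *Inefficient best invariant tests*, arXiv:1608.05994.
2. Y. Han and J. Niles-Weed, *Approximate independence of permutation mixtures*, arXiv:2408.09341.
3. Y. Han and J. Niles-Weed, *Elementary symmetric polynomial inequalities for centered vectors and matrices*, arXiv:2607.23836.
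4. Y. Liang and Y. Han, *Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions*, arXiv:2509.12584.
5. P. McCullagh, *An asymptotic approximation for the permanent of a doubly stochastic matrix*, J. Stat. Comput. Simul. 84 (2014).
6. J. Oosterhoff and W. R. van Zwet, *A note on contiguity and Hellinger distance*, in Contributions to Statistics (Hájek Memorial Volume), Reidel, 1979.
7. G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, in Lecture Notes in Math. 1206, Springer, 1986.
8. G. F. Lawler and A. D. Sokal, *Bounds on the $L^2$ spectrum for Markov chains and Markov processes: a generalization of Cheeger's inequality*, Trans. Amer. Math. Soc. 309 (1988).
9. Y. Hao, P. Grünwald, T. Lardy, L. Long and R. Adams, *E-values for k-sample tests with exponential families*, arXiv:2303.00471.
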